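\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Homogenized boundary data in layered media]
{A short proof of Lipschitz regularity of homogenized boundary data in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns the Dirichlet problem for elliptic systems in divergence form
with periodically oscillating coefficients and boundary data. H.~Aleksanyan proved
that if the coefficients are constant along a rational direction $\nu_0$, then the
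homogenized boundary data is Lipschitz away from the points where $\nu_0$ is
tangent to the boundary. We give a short proof of this theorem. A translation
symmetry shows that the Fourier modes of the data which oscillate along $\nu_0$
contribute nothing, and one elementary energy inequality handles the other modes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $D\subset\R^d$, $d\geq 2$, be a bounded domain, and for $\e>0$ let
$u_\e:D\to\R^N$ solve
\begin{equation}\label{problem}
-\nabla\cdot\Big(A\Big(\frac{x}{\e}\Big)\nabla u_\e\Big)=0 \ \text{ in } D,
\qquad
u_\e(x)=g\Big(x,\frac{x}{\e}\Big) \ \text{ on } \partial D.
\end{equation}
The data $g$ maps $\partial D\times\R^d$ to $\R^N$. The real tensor
$A(y)=(A^{\alpha\beta}_{ij}(y))$ acts on $d\times N$ matrices by
$(AP)_{\alpha i}=A^{\alpha\beta}_{ij}P_{\beta j}$, repeated indices being summed.
It need not be symmetric.

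\medskip
\noindent\textbf{Assumptions.} We work under the hypotheses of \cite{Alek}.
\begin{itemize}
\item[(A1)] (Periodicity) $A$ and $g(x,\cdot)$, for each $x\in\partial D$, are
$\Z^d$-periodic.
\item[(A2)] (Ellipticity) For some $\lambda,\Lambda>0$ and all $y\in\R^d$,
$P\in\R^{d\times N}$,
\[
A(y)P\cdot P\geq\lambda|P|^2,\qquad |A(y)P|\leq\Lambda|P|.
\]
\item[(A3)] (Smoothness) $A$, $g$ and $\partial D$ are of class $C^\infty$.
\item[(A4)] (Convexity) $D$ is convex and the principal curvatures of $\partial D$
are positive.
\item[(A5)] (Layers) There is $\nu_0\in\Z^d\setminus\{0\}$ such that
$A(y+s\nu_0)=A(y)$ for all $y\in\R^d$ and $s\in\R$.
\end{itemize}

The limit of \eqref{problem} was identified by D.~G\'erard-Varet and N.~Masmoudi.

\begin{theorem}[{see \cite[Theorem 1.1]{GM12}}]\label{thm-GM}
Assume \textup{(A1)--(A4)}. There is $g^*\in L^2(\partial D)$ such that $u_\e$
converges in $L^2(D)$, as $\e\to0$, to the solution of the homogenized system with
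Dirichlet data $g^*$.
\end{theorem}

Let $n(x)$ be the inward unit normal at $x\in\partial D$. The function $g^*$ has a
natural value at every point where $n(x)$ is irrational, and we recall its
definition in Section \ref{sec-bl}. The regularity of $g^*$ under (A1)--(A4) was
studied in \cite{GM12,AKMP}. Later W.~Feldman and Y.~P.~Zhang \cite{FZ} proved
H\"older continuity, and Z.~Shen and J.~Zhuge \cite{SZ} proved that
$g^*\in W^{1,p}(\partial D)$ for all $p<\infty$. These results stop short of a
Lipschitz bound. For layered media such a bound is due to H.~Aleksanyan
\cite[Theorem 1.3]{Alek}. To state it, put for $\tau>0$
\[
S_\tau=\{n\in\Ss^{d-1}\setminus\R\Q^d:\ |n\cdot\nu_0|>\tau\},
\qquad
\partial D_\tau=\{x\in\partial D:\ n(x)\in S_\tau\}.
\]

\begin{theorem}[The Regularity Theorem of \cite{Alek}]\label{thm-main}
Assume \textup{(A1)--(A5)}. For every $\tau>0$ there is a constant $C_\tau$ such
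that
\[
|g^*(x)-g^*(x')|\leq C_\tau|x-x'|\qquad\text{for all } x,x'\in\partial D_\tau.
\]
\end{theorem}

Under (A4) the Gauss map is a diffeomorphism, so only countably many points of
$\partial D$ have a rational normal. Hence $\partial D_\tau$ is dense in
$\{|n(x)\cdot\nu_0|>\tau\}$, which gives the following.

\begin{cor}[{\cite[Corollary 1.4]{Alek}}]
The function $g^*$ extends in exactly one way to a continuous function on
$\{x\in\partial D:\ n(x)\cdot\nu_0\neq0\}$.
\end{cor}

The only earlier proof of Theorem \ref{thm-main} that we know is the original one.
It starts from a representation formula of C.~Prange \cite[(6.4)]{Prange} and
estimates each of its terms. This involves half-space Green and Poisson kernels,
means of almost periodic functions, cell and boundary layer correctors of the
adjoint operator, an existence theorem of L.~Tartar, and Schauder estimates.

The aim of this note is to give a proof that uses none of these. We quote only the
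theorem on half-space problems by which $g^*$ is defined. Beyond that we need the
chain rule, integration by parts, and Poincar\'e's inequality on the torus. The
proof also shows that one can take $C_\tau=C\tau^{-5}$, where $C$ depends only on
$d,N,\lambda,\Lambda,|\nu_0|,D$ and $g$. The argument is outlined in the next
section, where we also say which ideas are borrowed.

\medskip
\noindent\textbf{Notation.}
We write $\T^d=\R^d/\Z^d$. A unit vector is \emph{irrational} if it does not belong
to $\R\Q^d$, the set of real multiples of vectors in $\Q^d$. For $n\in\Ss^{d-1}$ we
put $\Omega_n=\{y\in\R^d:\ y\cdot n>0\}$. The symbol $|\cdot|$ is the Euclidean
norm for vectors and gradients, and the operator norm for linear maps. A function
of $y\in\R^d$, or of $(\theta,t)\in\R^d\times\R$, is called \emph{layered} if it is
invariant under translation of $y$, respectively $\theta$, by all real multiples of
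$\nu_0$. Conditions (A1)--(A5) are assumed from now on.

\section{Boundary layer tails and the definition of $g^*$}\label{sec-bl}

Given $n\in\Ss^{d-1}$ and $\phi\in C^\infty(\T^d;\R^N)$, the associated boundary
layer system is
\begin{equation}\label{bl}
-\nabla\cdot(A(y)\nabla v)=0 \ \text{ in }\Omega_n,
\qquad v=\phi \ \text{ on }\partial\Omega_n.
\end{equation}

\begin{theorem}[{see \cite[Theorem 1.2]{Prange}}]\label{thm-Prange}
Let $n$ be irrational. Then \eqref{bl} has exactly one solution
$v\in C^\infty(\overline{\Omega_n})\cap L^\infty(\Omega_n)$ satisfying
\begin{equation}\label{class}
\lim_{t\to\infty}\ \sup_{y\cdot n>t}|\nabla v(y)|=0,
\qquad
\int_0^\infty\sup_{y\cdot n=t}|(n\cdot\nabla)v(y)|^2\,dt<\infty.
\end{equation}
Moreover, the limit $v^\infty(n,\phi)=\lim_{t\to\infty}v(tn)$ exists.
\end{theorem}

This theorem concerns one fixed normal and says nothing about the dependence on
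$n$. By \emph{the solution} of \eqref{bl} we always mean the one above, and
$v^\infty(n,\phi)$ is its \emph{tail}. Both are linear in $\phi$, and we extend them
to complex data by linearity. For $\xi\in\Z^d$ define the $N\times N$ matrix
$v^\infty_\xi(n)$ and the vector $c_\xi(x)$ by
\[
v^\infty_\xi(n)\,p=v^\infty\big(n,e^{2\pi i\xi\cdot y}p\big)\quad(p\in\R^N),
\qquad
c_\xi(x)=\int_{\T^d}g(x,y)e^{-2\pi i\xi\cdot y}\,dy.
\]
The homogenized data is
\begin{equation}\label{g-star}
g^*(x)=\sum_{\xi\in\Z^d}v^\infty_\xi(n(x))\,c_\xi(x),\qquad n(x)\notin\R\Q^d;
\end{equation}
see \cite[Section 4.2]{GM12} and \cite[(2.2)]{Alek}. As in \cite{Alek}, Theorem
\ref{thm-main} refers to this representative of $g^*$.

\medskip
\noindent\textbf{The plan of the proof.}
Lemma \ref{lem-zero} below shows that the terms of \eqref{g-star} with
$\xi\cdot\nu_0\neq0$ vanish on $\partial D_\tau$. In the remaining terms the
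boundary data is layered, like $A$. For such data a shear along $\nu_0$ moves
\eqref{bl} to a periodic half-cylinder that does not depend on $n$. There the energy
inequality of Section \ref{sec-energy} bounds the difference of two tails directly.

Several ingredients are known. Layered structure was used to control boundary layers
by M.~Neuss-Radu \cite{NR}. The shear, and the comparison of two sheared solutions
in a weighted energy norm, are taken from \cite[Section 4.3]{Alek}, where they serve
to study the adjoint correctors. The cylinder $\T^d\times[0,\infty)$ comes from
\cite{GM11,GM12}, and the form of the equation on it that we use appears, for scalar
coefficients, in \cite{Moskow}. The energy inequality is an a priori version of
Tartar's lemma \cite[Chapter 18]{Tartar}, \cite[Theorem 10.1]{Lions}, and we prove
it by the classical Saint-Venant argument. What we add is the reduction to layered
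data by symmetry. It lets us apply the energy method to \eqref{bl} itself, so that
no formula for the tail is needed.

\medskip
We end the section with this reduction. Let $n$ be irrational with
$n\cdot\nu_0\neq0$, and set
\begin{equation}\label{b-h}
b=\frac{\nu_0}{n\cdot\nu_0},\qquad h_k=k-(k\cdot n)\,b\quad(k\in\Z^d).
\end{equation}
Then $b\cdot n=1$, so $h_k\cdot n=0$. Also $A(\cdot+h_k)=A$ by (A1) and (A5). Thus
translation by $h_k$ preserves $\Omega_n$, the equation, and the conditions
\eqref{class}. By uniqueness, for any constant $\omega\in\mathbb C$ the solution $v$
of \eqref{bl} satisfies
\begin{equation}\label{symmetry}
\phi(\cdot+h_k)=\omega\phi\quad\Longrightarrow\quad v(\cdot+h_k)=\omega v.
\end{equation}

\begin{lem}\label{lem-zero}
Let $n$ be irrational with $n\cdot\nu_0\neq0$. If $\xi\in\Z^d$ and
$\xi\cdot\nu_0\neq0$, then $v^\infty_\xi(n)=0$.
\end{lem}

\begin{proof}
Since $\xi\cdot b\neq0$ and $n$ is irrational, the vector $(\xi\cdot b)n$ is not in
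$\Z^d$. Hence for some standard basis vector $k$ we have
\[
\omega:=e^{2\pi i\xi\cdot h_k}=e^{-2\pi i(\xi\cdot b)(k\cdot n)}\neq1.
\]
Let $v$ be the solution with data $e^{2\pi i\xi\cdot y}p$, where $p\in\R^N$. By
\eqref{symmetry} and \eqref{class},
\[
|\omega-1|\,|v(tn)|=|v(tn+h_k)-v(tn)|
\leq|h_k|\sup_{y\cdot n=t}|\nabla v(y)|\longrightarrow0
\]
as $t\to\infty$.
\end{proof}

\section{An energy inequality in a half-cylinder}\label{sec-energy}

Let $Q=\T^d\times[0,\infty)$, with variables $(\theta,t)$. On $Q$ we write
$\nabla=(\nabla_\theta,\partial_t)$ and
\[
\av{F}(t)=\int_{\T^d}F(\theta,t)\,d\theta,
\qquad
\|F\|_\gamma^2=\int_0^\infty e^{\gamma t}\av{|F|^2}(t)\,dt.
\]

\begin{lem}\label{lem-energy}
Let $0<\kappa\leq K$ and $\gamma=\kappa/(2K)$. Let $U:Q\to\R^N$ and
$F:Q\to\R^{(d+1)\times N}$ be smooth, and let $B$ be a smooth field of linear maps
of $\R^{(d+1)\times N}$ with $|B|\leq K$. Suppose that
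\begin{itemize}
\item[(a)] $U$ is bounded, $U(\cdot,0)=0$, and
$B\nabla U\cdot\nabla U\geq\kappa|\nabla U|^2$;
\item[(b)] the field $J=B\nabla U+F$ satisfies $\nabla\cdot J=0$, and $J\to0$
uniformly in $\theta$ as $t\to\infty$.
\end{itemize}
Then
\begin{equation}\label{energy}
\sqrt\gamma\,\sup_{t\geq0}|\av{U}(t)|\ \leq\ \|\nabla U\|_\gamma
\ \leq\ \frac3\kappa\,\|F\|_\gamma.
\end{equation}
\end{lem}

\begin{proof}
Put $a=\av{|\nabla U|^2}^{1/2}$ and $f=\av{|F|^2}^{1/2}$. As $U(\cdot,0)=0$, we have
$|\av U|\leq\int_0^\infty a\,dt$. The first inequality follows by Cauchy--Schwarz.

For the second, let $j$ be the $t$-component of $J$ and put $q=\av{j\cdot U}$. Then
$q(0)=0$, and $q(t)\to0$ as $t\to\infty$. Multiplying $\nabla\cdot J=0$ by $U$ and
integrating by parts in $\theta$ gives
\[
q'=\av{J\cdot\nabla U}\geq\kappa a^2-fa.
\]
Integrating $\nabla\cdot J=0$ itself over $\T^d$ shows that $\av j$ is constant, and
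this constant is $0$ by (b). So Poincar\'e's inequality on $\T^d$, whose constant is
$1/(2\pi)<1$, gives
\[
|q|=\big|\big\langle j\cdot(U-\av U)\big\rangle\big|\leq(Ka+f)\,a.
\]
Since $\gamma K=\kappa/2$ and $\gamma\leq1/2$, the last two displays imply
\[
q'-\gamma|q|\ \geq\ \frac\kappa2a^2-\frac32fa
\ \geq\ \frac\kappa4a^2-\frac9{4\kappa}f^2.
\]
For $R>1$ let $w(t)=\min\{e^{\gamma t},R\}$. Then $0\leq w'\leq\gamma w$, so
$(wq)'\geq w\,(q'-\gamma|q|)$ almost everywhere. Integrating over $(0,T)$ we get
\[
\frac\kappa4\int_0^Twa^2\,dt\ \leq\ R\,|q(T)|+\frac9{4\kappa}\|F\|_\gamma^2.
\]
Let $T\to\infty$ and then $R\to\infty$.
\end{proof}

\section{The Lipschitz bound for $g^*$}\label{sec-proof}

Fix $\tau>0$. We may assume that $\tau<|\nu_0|$, since otherwise $S_\tau$ is empty.

\subsection{Change of variables}
For $n\in S_\tau$ let $L_n=[\,I_d\,|\,n\,]$ be the $d\times(d+1)$ matrix obtained by
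appending the column $n$ to the identity, and put
\[
B_n(\theta)=L_n^{\top}A(\theta)L_n.
\]
The rows of $L_n\nabla U$ are $(\partial_{\theta_\alpha}+n_\alpha\partial_t)U$, so
\begin{equation}\label{operator}
\nabla\cdot(B_n\nabla U)=(\partial_{\theta_\alpha}+n_\alpha\partial_t)
\big[A^{\alpha\beta}(\theta)\,(\partial_{\theta_\beta}+n_\beta\partial_t)U\big].
\end{equation}
Since $|L_n|=\sqrt2$ and $|L_n-L_m|=|n-m|$, we have
\begin{equation}\label{B-bounds}
|B_n|\leq K:=2\Lambda,\qquad|B_n-B_m|\leq 2K|n-m|.
\end{equation}

The tensor $B_n$ is degenerate, but it is coercive on gradients of layered
functions. Indeed, let $U$ be layered and let $b$ be as in \eqref{b-h}, so that
$1\leq|b|\leq|\nu_0|/\tau$. From $b\cdot\nabla_\theta U=0$ and $b\cdot n=1$ we get
$\partial_tU=b^{\top}L_n\nabla U$. Hence
$|\nabla U|\leq|L_n\nabla U|+2|\partial_tU|\leq3|b|\,|L_n\nabla U|$, and
\begin{equation}\label{coercive}
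B_n\nabla U\cdot\nabla U\geq\lambda|L_n\nabla U|^2\geq\kappa|\nabla U|^2,
\qquad\kappa:=\frac{\lambda\tau^2}{9|\nu_0|^2}\leq K.
\end{equation}

\begin{lem}\label{lem-lift}
Let $n\in S_\tau$ and let $\phi\in C^\infty(\T^d;\R^N)$ be layered. There is a
smooth, bounded, layered function $V_n$ on $Q$ such that
\[
\nabla\cdot(B_n\nabla V_n)=0,\qquad V_n(\cdot,0)=\phi,
\]
and such that $\nabla V_n\to0$ and $V_n\to v^\infty(n,\phi)$ uniformly in $\theta$
as $t\to\infty$.
\end{lem}

\begin{proof}
Let $v$ be the solution of \eqref{bl}. For $\theta\in\R^d$ and $t\geq0$ set
\[
Y(\theta,t)=\theta+(t-\theta\cdot n)\,b,\qquad V_n=v\circ Y.
\]
Thus $Y(\theta,t)$ is the point where the line $\theta+\R\nu_0$ meets the hyperplane
$\{y\cdot n=t\}$. It follows that $V_n$ is smooth, bounded and layered, that
$A(Y(\theta,t))=A(\theta)$, and that $V_n(\cdot,0)=\phi$.

For $k\in\Z^d$ we have $Y(\theta+k,t)=Y(\theta,t)+h_k$ and $\phi(\cdot+h_k)=\phi$.
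So \eqref{symmetry} with $\omega=1$ shows that $V_n$ is $\Z^d$-periodic in $\theta$.

Next, $(\partial_{\theta_\alpha}+n_\alpha\partial_t)Y$ is the $\alpha$-th standard
basis vector. By \eqref{operator} and the chain rule,
$\nabla\cdot(B_n\nabla V_n)=[\nabla\cdot(A\nabla v)]\circ Y=0$.

Finally, $Y$ is linear and $Y\cdot n=t$, so $\nabla V_n\to0$ uniformly by
\eqref{class}. The oscillation of $V_n(\cdot,t)$ on $\T^d$ therefore tends to $0$,
while $V_n(tn,t)=v(tn)\to v^\infty(n,\phi)$.
\end{proof}

\subsection{Dependence of the tail on the normal}

\begin{lem}\label{lem-main}
Let $\phi\in C^\infty(\T^d;\R^N)$ be layered, and put $M=\|\phi\|_{H^1(\T^d)}$.
There is $C=C(\lambda,\Lambda,|\nu_0|)$ such that for all $n,m\in S_\tau$
\[
|v^\infty(n,\phi)|\leq C\tau^{-3}M,
\qquad
|v^\infty(n,\phi)-v^\infty(m,\phi)|\leq C\tau^{-5}M\,|n-m|.
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{lem-energy} twice, with $B=B_n$ and with $K,\kappa$ from
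\eqref{B-bounds} and \eqref{coercive}. Both times $U$ is layered, and hypotheses (a)
and (b) hold by Lemma \ref{lem-lift} and \eqref{coercive}.

Let $\Phi(\theta,t)=e^{-t}\phi(\theta)$, so that
$\|\nabla\Phi\|_\gamma=M/\sqrt{2-\gamma}\leq M$. First take
\[
U=V_n-\Phi,\qquad F=B_n\nabla\Phi,\qquad J=B_n\nabla V_n.
\]
Here $\|F\|_\gamma\leq KM$ and $\av U\to v^\infty(n,\phi)$. Hence \eqref{energy}
gives
\begin{equation}\label{first}
|v^\infty(n,\phi)|\leq\frac{3KM}{\kappa\sqrt\gamma},
\qquad
\|\nabla V_n\|_\gamma\leq M+\frac{3KM}{\kappa}\leq\frac{4KM}{\kappa}.
\end{equation}
Then take
\[
U=V_n-V_m,\qquad F=(B_n-B_m)\nabla V_m,\qquad J=B_n\nabla V_n-B_m\nabla V_m.
\]
Now $\av U\to v^\infty(n,\phi)-v^\infty(m,\phi)$. By \eqref{energy},
\eqref{B-bounds}, and \eqref{first} with $m$ in place of $n$,
\[
|v^\infty(n,\phi)-v^\infty(m,\phi)|
\leq\frac{3}{\kappa\sqrt\gamma}\cdot2K|n-m|\cdot\frac{4KM}{\kappa}.
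\]
Both claims follow, since $\kappa$ and $\gamma$ are fixed multiples of $\tau^2$.
\end{proof}

Note that $n\cdot\nu_0$ and $m\cdot\nu_0$ may have opposite signs in this lemma.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Below, $C$ depends only on $d,N,\lambda,\Lambda,|\nu_0|,D$ and $g$. For all
$\xi\in\Z^d$ and $n,m\in S_\tau$ we have
\[
|v^\infty_\xi(n)|\leq C\tau^{-3}(1+|\xi|),
\qquad
|v^\infty_\xi(n)-v^\infty_\xi(m)|\leq C\tau^{-5}(1+|\xi|)\,|n-m|.
\]
If $\xi\cdot\nu_0\neq0$, the left-hand sides vanish by Lemma \ref{lem-zero}. If
$\xi\cdot\nu_0=0$, the real and imaginary parts of $e^{2\pi i\xi\cdot y}p$ are
layered, with $H^1$-norm at most $(1+2\pi|\xi|)|p|$, and Lemma \ref{lem-main}
applies.

The hypersurface $\partial D$ is smooth and compact. So $n(x)$ is Lipschitz in $x$,
and so is each $y$-derivative of $g(x,y)$, uniformly in $y$. Integrating by parts
$d+2$ times in the definition of $c_\xi$, we obtain
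\[
|c_\xi(x)|\leq\frac{C}{(1+|\xi|)^{d+2}},
\qquad
|c_\xi(x)-c_\xi(x')|\leq\frac{C\,|x-x'|}{(1+|\xi|)^{d+2}}.
\]
Thus the series \eqref{g-star} converges absolutely on $\partial D_\tau$. Since
$\tau<|\nu_0|$, its $\xi$-th term is Lipschitz there with constant at most
$C\tau^{-5}(1+|\xi|)^{-d-1}$. These constants are summable over $\Z^d$, which proves
the theorem with $C_\tau=C\tau^{-5}$.
\end{proof}

\subsection{Concluding remarks}
Averaging the data along the layers, that is, replacing $g(x,y)$ by
$\int_0^1g(x,y+s\nu_0)\,ds$, removes exactly the Fourier modes with
$\xi\cdot\nu_0\neq0$. By Lemma \ref{lem-zero} this leaves $g^*$ unchanged almost
everywhere. So in a layered medium the homogenized problem depends only on this
average.

The smoothness of $A$ was used only to have smooth solutions, and no derivative of
$A$ enters the constants. The convexity of $D$ is needed for Theorem \ref{thm-GM},
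but played no part in estimating the series \eqref{g-star}.

We do not claim that the power $\tau^{-5}$ is sharp. The coercivity
\eqref{coercive} is lost when $n\cdot\nu_0=0$, and our argument, like that of
\cite{Alek}, gives no Lipschitz bound near such normals.

\begin{thebibliography}{99}

\bibitem{Alek} H.~Aleksanyan,
\emph{Regularity of boundary data in periodic homogenization of elliptic systems in
layered media}, Manuscripta Math. \textbf{154} (2017), 225--256; arXiv:1409.7344.

\bibitem{AKMP} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat and C.~Prange,
\emph{Quantitative analysis of boundary layers in periodic homogenization},
Arch. Ration. Mech. Anal. \textbf{226} (2017), 695--741.

\bibitem{FZ} W.~M.~Feldman and Y.~P.~Zhang,
\emph{Continuity properties for divergence form boundary data homogenization
problems}, Anal. PDE \textbf{12} (2019), 1963--2002.

\bibitem{GM11} D.~G\'erard-Varet and N.~Masmoudi,
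\emph{Homogenization in polygonal domains},
J. Eur. Math. Soc. \textbf{13} (2011), 1477--1503.

\bibitem{GM12} D.~G\'erard-Varet and N.~Masmoudi,
\emph{Homogenization and boundary layers},
Acta Math. \textbf{209} (2012), 133--178.

\bibitem{Lions} J.-L.~Lions,
\emph{Some Methods in the Mathematical Analysis of Systems and Their Control},
Science Press, Beijing, and Gordon and Breach, New York, 1981.

\bibitem{Moskow} S.~Moskow,
\emph{A cell problem for the boundary density and approximation of boundary
correctors in homogenization theory}, arXiv:2610.17026 (2026).

\bibitem{NR} M.~Neuss-Radu,
\emph{The boundary behavior of a composite material},
M2AN Math. Model. Numer. Anal. \textbf{35} (2001), 407--435.

\bibitem{Prange} C.~Prange,
\emph{Asymptotic analysis of boundary layer correctors in periodic homogenization},
SIAM J. Math. Anal. \textbf{45} (2013), 345--387; arXiv:1205.1472.

\bibitem{SZ} Z.~Shen and J.~Zhuge,
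\emph{Regularity of homogenized boundary data in periodic homogenization of elliptic
systems}, J. Eur. Math. Soc. \textbf{22} (2020), 2751--2776.

\bibitem{Tartar} L.~Tartar,
\emph{The General Theory of Homogenization: A Personalized Introduction},
Lecture Notes of the Unione Matematica Italiana 7, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
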